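# The fundamental regularity theorem for flat chains minimizing elliptic functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** White characterized the multiplicities $g$ in a normed abelian group $G$ for which a mass-minimizing $G$-chain weakly close to a multiplicity-$g$ disk must be a smooth graph. He conjectured the same characterization for parametric elliptic functionals. We prove the conjecture in every dimension and codimension, with Almgren's ellipticity condition imposed on $G$-chains. We also prove that this ellipticity is necessary for regularity. Finally, we show that the conjecture fails if ellipticity is imposed only on integral currents.

## 1. Introduction

### 1.1 Previous results

Let $G$ be a complete normed abelian group and let $g\in G\setminus\{0\}$. The *strong triangle inequality* for $g$ is

$$|g|<\inf\{|a|+|b| : a,b\in G\setminus\{0\},\ a+b=g\}.\tag{S}$$

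Call $G$ *boundedly compact* if its closed balls are compact. For such groups, White [W3] proved that the $\varepsilon$-regularity theorem for **mass** holds near a multiplicity-$g$ disk if and only if (S) holds. His proof uses monotonicity and Allard's theorem. He conjectured that the result also holds for parametric elliptic functionals.

For elliptic functionals, regularity near a multiplicity-one disk is classical for integral currents, chains modulo 2, and surfaces without multiplicity [Al, Fe, Bo, SS]. De Rosa, Firester and Tsiamis [DFT] recently proved an anisotropic Allard theorem for integral varifolds of density near one. It assumes $L^p$ anisotropic mean curvature and the "quadratic exposed condition" on the integrand. These results do not treat a sheet of multiplicity $g$ that may split into lighter sheets.

For almost mass-minimizing $G$-chains, even in Hilbert space, De Pauw and Züst [DZ] proved that the regular set is dense if $\{|h|:h\in G\}$ is closed and discrete. They proved that it has full measure if $|h|=1$ for all $h\ne0$.

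### 1.2 Definitions

Let $d=m+n$ with $m,n\ge1$, and fix $\alpha\in(0,1)$. Chains are rectifiable $G$-chains of locally finite mass in $\mathbb R^d$, of dimension $m$ unless stated otherwise. A chain $T$ has a carrier $\Gamma_T\subset\operatorname{spt}T$, an orientation $\tau$, a multiplicity $\theta\neq0$, a mass $\mathbf M(T)$ and a mass measure $\|T\|$. Open balls in $\mathbb R^d$ are written $\mathbf B_r$, and those in $\mathbb R^m$ are written $B_r$.

For $O$ open, put
$$\mathcal F_O(T)=\inf\{\|R\|(O)+\|Y\|(O): T=R+\partial Y\text{ in }O\}.$$
We write $T_i\to T$ in $U$ if $\mathcal F_O(T_i-T)\to0$ for all $O\Subset U$.

An *integrand* on an open set $U$ is a function $\Psi(z,h,\xi)$ of $z\in U$, $h\in G$ and a unit simple $m$-vector $\xi$. We require it to be subadditive in $h$ and to satisfy

$$\begin{gathered}\Psi(z,-h,-\xi)=\Psi(z,h,\xi),\qquad \Lambda^{-1}|h|\le\Psi(z,h,\xi)\le\Lambda|h|,\\ |\Psi(z,h,\xi)-\Psi(z',h,\xi')|\le\Lambda|h|\big(|z-z'|^{2\alpha}+|\xi-\xi'|\big).\end{gathered}\tag{1}$$

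Set $\Psi(T)=\int_{\Gamma_T}\Psi(z,\theta,\tau)\,d\mathcal H^m$. We call $\Psi$ *$g$-regular* if $\Psi(z,g,\xi)$ is $C^2$ in $\xi$, with these derivatives continuous in $(z,\xi)$. The letter $\Phi$ always denotes an integrand independent of $z$, such as $\Psi_z=\Psi(z,\cdot,\cdot)$.

An integrand is *parametric* if $\Psi=|h|F(z,\pm\xi)$, where $F$ is positive and $C^2$ in $\xi$, and the sign depends only on $h$. If $F$ is even, the sign is irrelevant.

Following Almgren, $\Phi$ is *elliptic at $(h,P)$*, for an oriented $m$-plane $P$, if there is $c>0$ such that

$$\Phi(S)-\Phi(h[D])\ge c\,\big(\mathbf M(S)-\mathbf M(h[D])\big)\tag{2}$$

for every disk $D\subset P$ and every compactly supported $G$-chain $S$ with $\partial S=\partial(h[D])$. It is *semielliptic* there if (2) holds with $c=0$. It is *(semi)elliptic over $G$* if it is so at every $(h,P)$. *Classical* ellipticity means ellipticity over $\mathbb Z$.

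Subadditivity in $h$ follows from semiellipticity over $G$, by splitting a disk into two nearby parallel disks. It is therefore no restriction in the setting of the conjecture.

A chain $T$ with $\partial T=0$ in $U$ is *$(\kappa,\alpha)$-minimizing* for $\Psi$ if
$$\Psi(T\llcorner B)\le(1+\kappa r^{2\alpha})\,\Psi(T\llcorner B+Z)$$
for every closed ball $B\subset U$ of radius $r$ and every cycle $Z$ supported in $B$. It is *minimizing* if $\kappa=0$.

### 1.3 New results

**Theorem A.** *Let $g$ satisfy (S); $G$ need not be boundedly compact. Let $\Sigma$ be a properly embedded oriented $C^1$ $m$-manifold in $U$. Let $\Psi$ be $g$-regular, with $\Psi_z$ elliptic at $(g,T_z\Sigma)$ for each $z\in\Sigma$. Suppose that the $T_i$ are $(\kappa,\alpha)$-minimizing and $T_i\to g[\Sigma]$ in $U$.*

*Then each $z\in\Sigma$ has a neighborhood in which, for large $i$, $T_i=g[\operatorname{graph}u_i]$ over a fixed disk in $T_z\Sigma$. The $u_i$ are bounded in $C^{1,\alpha}$, and their graphs converge to $\Sigma$ in $C^1$. If $\kappa=0$ and $\Psi(\cdot,g,\cdot)$ is smooth, the convergence is smooth.*

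Thus the anisotropy may depend on the multiplicity, and ellipticity is needed only at the multiplicity and tangent planes of the limit.

For $\Phi$ independent of $z$, consider the fundamental regularity statement:

> **(R)** There is $\varepsilon>0$ such that every $\Phi$-minimizing $T$ in $\mathbf B_1$ with $\mathcal F_{\mathbf B_1}(T-g[P])<\varepsilon$ coincides in $\mathbf B_{1/2}$ with $g[\operatorname{graph}f]$, where $f$ is defined on a domain in $P$ and $\|f\|_{C^{1,\alpha}}\le1$.

Take coordinates $(x,y)\in\mathbb R^m\times\mathbb R^n$ with $P=\{y=0\}$. For an $n\times m$ matrix $p$, let $W(p)$ be the $\Phi$-energy of the multiplicity-$g$ graph of $x\mapsto px$ over a unit cube. The *Legendre–Hadamard condition* at $(g,P)$ is

$$D^2W(0)[q,q]\ge c_0|q|^2\quad\text{for all $q$ of rank one, with } c_0>0.\tag{LH}$$

Testing (2) with small graphs shows that (LH) follows from ellipticity over $G$, and also from classical ellipticity.

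**Theorem B.** *Let $G$ be boundedly compact. Let $\Phi$ be parametric and semielliptic over $G$, and suppose (LH) holds at $(g,P)$. Then (R) holds if and only if $g$ satisfies (S) and $\Phi$ is elliptic at $(g,P)$.*

*In particular, **White's conjecture holds**: if $\Phi$ is parametric and elliptic over $G$, then (R) is equivalent to (S).*

For smooth $F$, Theorem A allows $C^{2,\alpha}$ in (R), as in White's formulation. White does not specify the coefficient group in the definition of ellipticity. The next theorem addresses the other possible reading.

**Theorem C.**

*(a) If $m=1$ or $n=1$, every even, classically elliptic $F=F(\xi)$ of class $C^2$ is elliptic over every $G$.*

*(b) If $m,n\ge2$, there are a Euclidean norm $F$ on $\bigwedge_m\mathbb R^d$ and a plane $P$ for which (R) fails with $G=\mathbb Z_2$ and $g=1$. Here (S) holds, and $F$ is real analytic, classically elliptic, and semielliptic over $\mathbb Z_2$.*

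**Corollary D.** *Suppose $\inf_{h\ne0}|h|>0$, $\Psi$ is $h$-regular for all $h\ne0$, and every $\Psi_z$ is elliptic over $G$. Let $T$ be $(\kappa,\alpha)$-minimizing in $U$. Then $T$ is a $C^{1,\alpha}$ manifold with constant multiplicity near each point of a dense open subset of $U\cap\operatorname{spt}T$. If all nonzero elements satisfy (S), the complement of that subset in $U\cap\operatorname{spt}T$ is $\mathcal H^m$-null.*

The last hypothesis holds, for example, for $\mathbb Z_3$ and for $\mathbb Z$ with the norm $|k|^s$, $0<s<1$.

**Sources of ideas.** The fiberwise use of (S) and the blow-up at the last good scale come from [W3]. The BV estimate for slices is in the spirit of [W2, AK]. The linearization goes back to De Giorgi and Almgren, and the two-competitor Caccioppoli argument adapts Evans [Ev]. Our use of Ekeland's principle resembles the selection principle of [CL]. The projection argument for Theorem C(a) is standard; see [BI], which also discusses the dependence of ellipticity on coefficients.

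## 2. Preliminaries

If (S) holds, there is $\epsilon>0$ with $|g|+\epsilon\le|h|+|g-h|\le|g|+2|h|$ for all $h\ne0,g$. Hence
$$\gamma:=\inf_{h\ne0}|h|>0.$$
We assume $\gamma>0$ in Sections 2–4. We use the area and homotopy formulas and the following standard facts [Fl, W1, W2, DH1, DH2].

* **Rectifiability.** Flat chains of finite mass are rectifiable. At $\|T\|$-a.e. $z$, the blow-ups of $T$ converge to the tangent plane with multiplicity $\theta(z)$.
* **Slicing.** If $f$ is 1-Lipschitz, the slices satisfy $\int\|\langle T,f,t\rangle\|(O)\,dt\le\|T\|(O)$.
* **Constancy.** An $m$-chain in $\mathbb R^m$ without boundary in a connected open set has constant multiplicity there. There are no nonzero $(m+1)$-chains in $\mathbb R^m$.
* **Isoperimetry.** For $m\ge2$, an $(m-1)$-cycle $Z$ in a closed ball bounds a chain in that ball of mass at most $C(d,\gamma)\mathbf M(Z)^{m/(m-1)}$.
* **Compactness.** If $G$ is boundedly compact, cycles with locally uniformly bounded masses have a convergent subsequence.

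Slicing gives the following fact (cf. [W3, Appendix]). If $T_i\to T$ in $U$ and $\mathbf B_\rho(z)\Subset U$, then along a subsequence, for a.e. $s<\rho$,

$$T_i\llcorner\mathbf B_s(z)=T\llcorner\mathbf B_s(z)+R_i+\partial Y_i,\qquad \mathbf M(R_i)+\mathbf M(Y_i)\to0,\tag{3}$$

with $R_i,Y_i$ supported in the closed ball. We always choose spheres that carry no mass.

Say that $T$ is *$\delta$-minimal for $\Phi$ on a closed ball $B$* if $\Phi(T\llcorner B)\le(1+\delta)\Phi(T\llcorner B+Z)$ for all cycles $Z$ supported in $B$.

**Lemma 1.** *Suppose $\partial T=0$ in $U$, and on each closed ball in $U$ the chain $T$ is $1$-minimal for some $\Phi$ satisfying (1). Then $\|T\|(\mathbf B_r(z))\ge c(d,\gamma,\Lambda)r^m$ whenever $z\in\operatorname{spt}T$ and $\mathbf B_r(z)\subset U$.*

*Proof.* Let $\phi(r)=\|T\|(\mathbf B_r(z))>0$. For $m\geq2$, slicing, isoperimetry and minimality give $\phi\le C(\phi')^{m/(m-1)}$ a.e. For $m=1$, the slice cannot vanish, since otherwise $T\llcorner \mathbf B_r(z)$ could be deleted. Hence $\phi'\ge\gamma$ a.e. Integrate. ∎

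**Lemma 2.** *Let $T_i\to T$ in $U$, with $\partial T_i=0$ in $U$. Suppose $T_i$ is $\delta_i$-minimal for $\Phi$ on all closed balls in $U$, where $\delta_i\to0$.*

*(a) The supports converge to $\operatorname{spt}T$, locally in $U$, in the Hausdorff sense.*

*(b) If $\Phi$ is semielliptic over $G$, then $\Phi(T\llcorner O)\le\liminf\Phi(T_i\llcorner O)$ for open $O\subset U$, and $T$ is $\Phi$-minimizing.*

*Proof.* By (3), for every cycle $Z$ supported in $\mathbf B_s(z)$,
$$\limsup\Phi(T_i\llcorner\mathbf B_s(z))\le\Phi(T\llcorner\mathbf B_s(z)+Z).\tag{4}$$
With $Z=0$, this and Lemma 1 show that the supports cannot accumulate outside $\operatorname{spt}T$. Conversely, flat convergence forces them to approach each point of $\operatorname{spt}T$. This proves (a).

For (b), use (4) to pass to a weak limit $\mu$ of the measures $E\mapsto\Phi(T_i\llcorner E)$. Let $T$ have tangent plane $h[P']$ at $z$, and let $r_j\to0$. Choose $i(j)$ so that $S_j=(T_{i(j)}-z)/r_j\to h[P']$ and
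$$\Phi(S_j\llcorner\mathbf B_1)\le r_j^{-m}\mu(\overline{\mathbf B}_{r_j}(z))+o(1).$$
By (3) and semiellipticity, $\Phi(h[P'\cap\mathbf B_s])\le\Phi(S_j\llcorner\mathbf B_s)+o(1)$ along a subsequence, for a.e. $s<1$. Differentiation of measures now gives $\mu(E)\ge\Phi(T\llcorner E)$ for Borel $E$. This proves lower semicontinuity, and (4) then gives minimality. ∎

## 3. Sheets

Fix a set $H=-H\subset G\setminus\{0\}$ and $\beta>0$ such that

$$|a_1|+\dots+|a_k|\ge(1+\beta)|g|\quad\text{whenever } k\ge2,\ a_j\in H,\ \textstyle\sum a_j=g.\tag{5}$$

Under (S) we take $H=G\setminus\{0\}$. Indeed, if $a_1\neq g$, apply (S) to $a_1$ and $g-a_1$. If $a_1=g$, the sum of the norms is at least $|g|+\gamma$. Other choices of $H$ are needed only for Corollary D.

Let $\pi(x,y)=x$ and $T_E=T\llcorner(E\times\mathbb R^n)$. Let $\Omega$ be an open ball in $\mathbb R^m$, or all of $\mathbb R^m$. A *sheet over $\Omega$* is a chain $T=T_\Omega$ with multiplicities in $H$ such that $y$ is bounded on $\operatorname{spt}T$, $\partial T=0$ in $\Omega\times\mathbb R^n$, and $\pi_\#T=g[\Omega]$. Its *mass excess* is the nonnegative measure
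$$\mathbf x_T=\pi_\#\|T\|-|g|\mathcal L^m\quad\text{on }\Omega.$$

Orient tangent planes so that $\pi$ preserves orientation wherever it is nonsingular. For a.e. $x$, the fiber $\Gamma_T\cap\pi^{-1}(x)$ is finite, its tangent planes are graphs over $P$, and its multiplicities sum to $g$.

After discarding a null set, let $K_1$ be the Borel set of such $x$ whose fiber is a single point. Let $p(x)$ be the slope of the tangent plane there. Over $K_1$, the chain is a countable union of pieces of $C^1$ graphs with multiplicity $g$. For a matrix $A$, define

$$K=\{x\in K_1:|p(x)|\le1\},\qquad \nu=(\pi_\#\|T\|)\llcorner(\Omega\setminus K),\qquad e_A=|p-A|^2\mathcal L^m\llcorner K+\nu .$$

Note that $|g|\mathcal L^m\llcorner(\Omega\setminus K)\le\nu$ and $\pi_\#\|T\|\le C\mathcal L^m\llcorner K+\nu$.

**Lemma 3.** *If $|A|\le1/2$ and $T^A$ is the image of $T$ under $(x,y)\mapsto(x,y-Ax)$, then $C^{-1}e_A\le\mathbf x_{T^A}\le Ce_A$.*

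*Proof.* For Borel $E\subset\Omega\setminus K_1$, the area formula and (5) give $\mathbf M(T^A_E)\ge(1+\beta)|g||E|$. So $\mathbf x_{T^A}(E)$ is comparable to $\mathbf M(T^A_E)$, and hence to $\nu(E)$.

On $K_1$, the density of $\mathbf x_{T^A}$ is $|g|(J(p-A)-1)$, where $J(q)=\det(I+q^Tq)^{1/2}$. This is comparable to $|p-A|^2$ if $|p|\le1$, and to $J(p)$ if $|p|>1$. ∎

The next lemma replaces the usual Lipschitz approximation.

**Lemma 4.** *There is a bounded $u\in BV_{\rm loc}(\Omega;\mathbb R^n)$ such that, for a.e. $x$, each $u^j(x)$ lies between the least and greatest values of $y_j$ on the fiber over $x$, and*
$$\big|Du-p\,\mathcal L^m\llcorner K\big|\le C\nu.\tag{6}$$

*Proof.* Suppose $|y|<L$ on $\operatorname{spt}T$. Fix $j$, and let $h_t(x)$ be the multiplicity of $S_t=\pi_\#(T\llcorner\{y_j>t\})$. Put
$$u^j(x)=-L+\int_{-L}^L\mathbf 1_{\{h_t(x)\ne0\}}\,dt.$$
Since $h_t(x)=g$ below the fiber and $h_t(x)=0$ above it, $u^j$ has the stated bounds.

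In $\Omega$ we have $\partial S_t=\pm\pi_\#\langle T,y_j,t\rangle$ for a.e. $t$. Let $O'\Subset O\Subset\Omega$ be open and let $v\in\mathbb R^m$ be small. The homotopy formula for translation by $v$ gives
$$\int_{O'}|h_t(x+v)-h_t(x)|\,dx\le|v|\,\|\partial S_t\|(O).$$
The function $\mathbf 1_{\{h\ne0\}}$ is $\gamma^{-1}$-Lipschitz on $G$. Integrating in $t$ therefore yields
$$\int_{O'}|u^j(x+v)-u^j(x)|\,dx\le\gamma^{-1}|v|\,\mathbf M(T_O).$$
Thus $|Du|\le C\pi_\#\|T\|$, which gives (6) off $K$.

On $K$, the same bound shows that $Du$ is absolutely continuous. Its density is the approximate gradient of $u$. This equals $p$ a.e. on $K$, because $u$ agrees there with the $C^1$ functions defining the pieces of $T$. ∎

## 4. Proof of Theorem A

Fix a $g$-regular $\Phi_0$ that is elliptic at $(g,P)$. For $g$-regular $\Phi$ satisfying (1) with the same $\Lambda$, set
$$\operatorname{dist}(\Phi,\Phi_0)=\sup_{h\ne0,\ \xi}\frac{|\Phi(h,\xi)-\Phi_0(h,\xi)|}{|h|}+\|W-W_0\|_{C^2(\{|p|\le3\})}.$$
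Call $T$ *$(\eta,\delta)$-minimal on $B$* if it is $\delta$-minimal on $B$ for some such $\Phi$ with $\operatorname{dist}(\Phi,\Phi_0)\le\eta$.

**Proposition 5 (excess decay).** *There are $\vartheta\in(0,1/16)$, $\eta\in(0,1/4)$ and $C_1$ with the following property. Let $T$ be a sheet over $B_1$ that is $(\eta,\delta)$-minimal on every closed ball in $B_1\times\mathbb R^n$. Suppose*
$$|A|\le\eta,\qquad E:=e_A(B_1)\le\eta,\qquad\delta\le\eta E.$$
*Then some $A'$ satisfies $|A'-A|\le C_1E^{1/2}$ and $\vartheta^{-m}e_{A'}(B_\vartheta)\le\vartheta^{2\alpha}E$.*

*Proof.* The constants $C_1$ and $\vartheta$ are fixed below and depend only on $\Phi_0$ and the structural constants. Suppose there are counterexamples $T_i,A_i,\delta_i$ with $\eta_i\to0$. Write $E_i=\varepsilon_i^2$, which is necessarily positive.

Let $u_i$ be given by Lemma 4. Translate vertically so that $u_i$ has mean zero on $B_1$, and put
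$$v_i=\frac{u_i-A_ix}{\varepsilon_i},\qquad q_i=\mathbf 1_{K_i}\frac{p_i-A_i}{\varepsilon_i}.$$

**Step 1: compactness.** By (6),
$$Dv_i=q_i\mathcal L^m+\sigma_i,\qquad\|q_i\|_{L^2}\le1,\qquad|\sigma_i|(B_1)\le C\varepsilon_i.$$
Along a subsequence, $v_i\to v$ in $L^1(B_1)$ and $q_i\rightharpoonup Dv$ in $L^2$, with $\|v\|_{W^{1,2}}\le C$.

We claim that
$$\sup\{|y|:(x,y)\in\operatorname{spt}T_i,\ |x|\le3/4\}\to0.\tag{7}$$
Otherwise, for some fixed $\rho<1/4$, infinitely many $T_i$ have such a point with $|y|>2\rho$. Lemma 1 then gives
$$c\rho^m\le\nu_i(B_1)+C|\{|u_i|>\rho\}|.$$
The right side tends to zero, which proves (7). It follows that $\varepsilon_i\|v_i\|_{L^\infty(B_{3/4})}\to0$.

The potential estimate $|v_i(x)|\le C\int_{B_1}|x-x'|^{1-m}\,d|Dv_i|(x')$ and Young's inequality give $|v_i|\le a_i+b_i$. Here $a_i\geq0$ is bounded in some $L^r$ with $r>2$, and $b_i\geq0$ has $\|b_i\|_{L^1}\le C\varepsilon_i$. Hence
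$$|v_i|^2\le4a_i^2+2b_i|v_i|,$$
and the last term tends to zero in $L^1(B_{3/4})$. Thus $|v_i|^2$ is uniformly integrable there, and $v_i\to v$ in $L^2(B_{3/4})$.

**Step 2: the limit equation.** Let $\Phi_i$ be the integrand for which $T_i$ is $\delta_i$-minimal on $\overline{\mathbf B}_{3/4}$. The competitors $T_i'$ used below have bounded mass and, by (7), differ from $T_i$ by cycles in that ball. So they satisfy
$$\Phi_i(T_i')-\Phi_i(T_i)\ge-C\delta_i=-o(\varepsilon_i^2).\tag{8}$$

Let $\varphi\in C_c^\infty(B_{1/2};\mathbb R^n)$, and push $T_i$ forward by $(x,y)\mapsto(x,y+\varepsilon_i\varphi(x))$. By (1), the energy over $B_1\setminus K_i$ changes by $O(\varepsilon_i)\nu_i(B_1)=O(\varepsilon_i^3)$. Over $K_i$ it changes by
$$\varepsilon_i\int_{K_i}\int_0^1DW_i\big(A_i+\varepsilon_i(q_i+tD\varphi)\big)\cdot D\varphi\,dt\,dx .$$
Since $\int_{K_i}D\varphi=-\int_{B_1\setminus K_i}D\varphi=O(\varepsilon_i^2)$, we may subtract $DW_i(A_i)$ from the first factor at a cost $O(\varepsilon_i^3)$.

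The averaged Hessians in Taylor's formula are bounded and converge in measure to $\mathcal A=D^2W_0(0)$. Dividing (8) by $\varepsilon_i^2$ therefore gives
$$\int\mathcal A[Dv,D\varphi]+\tfrac12\mathcal A[D\varphi,D\varphi]\ge0 .$$
Replacing $\varphi$ by $t\varphi$ and letting $t\to0^\pm$, we get $\int\mathcal A[Dv,D\varphi]=0$. By (LH) and the interior estimates for constant-coefficient elliptic systems [Gi, Ch. III],
$$\sup_{B_{1/4}}\big(|v|+|Dv|+|D^2v|\big)\le C_1.\tag{9}$$

**Step 3: a Caccioppoli inequality.** Put
$$a(x)=v(0)+Dv(0)x,\quad \ell_i(x)=A_ix+\varepsilon_ia(x),\quad A_i'=D\ell_i,\quad w_i=u_i-\ell_i.$$
Fix $0<s<t\le1/4$. Choose $\psi\in C_c^\infty(B_t;[0,1])$ with $\psi=1$ on $B_s$ and $|D\psi|\le2/(t-s)$. By (7), for large $i$ we have $|D\psi||y-\ell_i(x)|\le1/2$ on $\operatorname{spt}T_i$ and $|D\psi||w_i|\le1/2$. We now drop the index $i$ from $T,K,p,\nu,\ell,w,A'$.

Consider the fiber-preserving maps
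$$f_1(x,y)=\big(x,\psi(x)(y-\ell(x))\big),\qquad f_2(x,y)=\big(x,y-\psi(x)(y-\ell(x))\big).$$
The chain $f_{1\#}T$ has the boundary of $g[B_1]$ and projects onto $g[B_1]$. Over $B_s$ it is a translate of $T^{A'}$. Ellipticity and Lemma 3 give
$$c\,e_{A'}(B_s)\le\Phi_0(f_{1\#}T)-W_0(0)|B_1|.$$
Adding (8) for the competitor $f_{2\#}T$, we obtain
$$c\,e_{A'}(B_s)\le\Delta(B_1)+o(\varepsilon_i^2),\tag{10}$$
where $\Delta$ is the signed measure
$$\Delta(V)=\Phi_0(f_{1\#}T_V)-W_0(0)|V|+\Phi_i(f_{2\#}T_V)-\Phi_i(T_V).$$

The measure $\Delta$ vanishes outside $B_t$. On $K$ it has density
$$W_0(q)-W_0(0)+W_i(p-q)-W_i(p),\qquad q=\psi\,(p-A')+w\otimes D\psi.$$
Put $L_i=DW_0(0)-DW_i(A')$, so that $L_i\to0$. We estimate $\Delta$ on four regions.

* On $K\cap B_s$ we have $q=p-A'$. Since $W_i(A'+\cdot)\to W_0$ in $C^2$, the density is $L_i\cdot q+o(1)|q|^2$.
* On $K\cap(B_t\setminus B_s)$, Taylor's formula bounds the density by $L_i\cdot q+C(|q|^2+|p-A'|^2)$.
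* For $V=B_s\setminus K$, the chain $f_{2\#}T_V$ is $g[\operatorname{graph}\ell|_V]$. Over $B_s$, the map $f_1$ is an affine map tending to the identity. By (1), $\Delta(V)=o(1)\nu(V)$.
* For $V=(B_t\setminus B_s)\setminus K$, we have $\Delta(V)\le C\nu(V)$, since $|Df_1|+|Df_2|\le C$ on $\operatorname{spt}T$.

Since $\psi w$ has compact support, $D(\psi w)(B_1)=0$. Hence (6) gives $|\int_Kq|\le C\nu(B_1)\le C\varepsilon_i^2$. The linear terms therefore contribute $o(\varepsilon_i^2)$, and (10) becomes
$$e_{A'}(B_s)\le Ce_{A'}(B_t\setminus B_s)+\frac{C}{(t-s)^2}\int_{B_t}|w|^2+o(\varepsilon_i^2),\tag{11}$$
with $C$ independent of $s$ and $t$.

**Step 4: conclusion.** The measures $\varepsilon_i^{-2}e_{A_i'}$ have bounded mass. Let $\mu$ be a subsequential weak limit. Pass to the limit in (11), using Step 1, and add $C\mu(B_s)$ to both sides. This gives
$$\mu(B_s)\le\frac{C}{C+1}\mu(B_t)+\frac1{(t-s)^2}\int_{B_t}|v-a|^2 .$$
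The inequality holds first for radii whose spheres are $\mu$-null, and then for all $s<t\le1/4$ by left continuity. The standard iteration lemma [Gi, Ch. V, Lemma 3.1] and (9) give
$$\mu(B_{2\vartheta})\le C\vartheta^{-2}\int_{B_{4\vartheta}}|v-a|^2\le C_2\vartheta^{m+2}.$$
Fix $\vartheta$ with $C_2\vartheta^2<\vartheta^{2\alpha}$. Then $A_i'$ satisfies the conclusion for large $i$, a contradiction. ∎

**Proposition 6.** *For each $\varepsilon'>0$ there is $\varepsilon>0$ with the following property. Let $T$ have multiplicities in $H$ and no boundary in $\mathbf B_6$, with $\mathcal F_{\mathbf B_6}(T-g[P])\le\varepsilon$. Suppose $T$ is $(\varepsilon,\varepsilon r^{2\alpha})$-minimal on each closed ball of radius $r$ in $\mathbf B_6$. Then*
$$T\llcorner\{|x|<\tfrac14,\ |y|<3\}=g[\operatorname{graph}u],\qquad\|u\|_{C^{1,\alpha}(B_{1/4})}\le\varepsilon'.$$

*Proof.* We first show that $T'=T\llcorner\{|x|<1,|y|<3\}$ is a sheet whose height and excess tend to zero with $\varepsilon$.

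Take any sequence $T_i$ with $\varepsilon_i\to0$. By Lemma 2(a), $|y|\to0$ uniformly on $\operatorname{spt}T_i\cap\mathbf B_5$. Choose $s\in(4,5)$ as in (3). Then
$$\pi_\#(T_i\llcorner\mathbf B_s)=g[B_s]+\pi_\#R_i.\tag{12}$$
By constancy, $\pi_\#T_i'=g_i[B_1]$ for some $g_i$. By (12), $g_i\to g$, so $g_i=g$ eventually.

By (4), $\Phi_0(T_i\llcorner\mathbf B_s)\le\Phi_0(g[B_s])+o(1)$. Ellipticity, applied to $T_i\llcorner\mathbf B_s-R_i$, gives $\mathbf M(T_i\llcorner\mathbf B_s)\le|g||B_s|+o(1)$. Hence
$$\mathbf x_{T_i'}(B_1)\le\mathbf M(T_i\llcorner\mathbf B_s)-\mathbf M(\pi_\#(T_i\llcorner\mathbf B_s))\to0,$$
and $e_0(B_1)\to0$ by Lemma 3.

For small $\varepsilon$, the sheet $T'$ inherits minimality on every closed ball in $B_1\times\mathbb R^n$. Indeed, such a ball either misses $\operatorname{spt}T'$ or lies in $\{|y|<3\}$.

Fix $x\in B_{1/2}$ and put
$$r_k=\tfrac12\vartheta^k,\qquad\delta_k=\varepsilon\vartheta^{2\alpha k},\qquad b^2=\max\{2^me_0(B_1),\ \vartheta^{-m-2\alpha}\varepsilon/\eta\}.$$
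Starting from $A_0=0$, we construct matrices $A_k$ with
$$E_k:=r_k^{-m}e_{A_k}(B_{r_k}(x))\le b^2\vartheta^{2\alpha k},\qquad|A_{k+1}-A_k|\le C_1b\vartheta^{\alpha k}.$$
For small $b$, these bounds keep $E_k$ and $|A_k|$ below $\eta$. If $\delta_k\le\eta E_k$, apply Proposition 5 after rescaling. Otherwise take $A_{k+1}=A_k$, so that
$$E_{k+1}\le\vartheta^{-m}\delta_k/\eta\le b^2\vartheta^{2\alpha(k+1)}.$$

Thus for all $x\in B_{1/2}$ and $r\le1/2$, there is $A$ with $|A|\le Cb$ and $e_A(B_r(x))\le Cb^2r^{m+2\alpha}$. Covering $B_{1/2}$ by $Cr^{-m}$ such balls and letting $r\to0$ shows that $\nu(B_{1/2})=0$. So over $B_{1/2}$ the sheet is the multiplicity-$g$ graph of $u$, and $Du=p$. Campanato's criterion gives $\|Du\|_{C^{0,\alpha}(B_{1/4})}\le Cb$. Both $b$ and $\sup|u|$ tend to zero with $\varepsilon$. ∎

**Proof of Theorem A.** Fix $z\in\Sigma$, and let $\Phi_0=\Psi_z$ and $P=T_z\Sigma$. By (1), on a small closed ball of center $z'$ and radius $r$, each $T_i$ is $Cr^{2\alpha}$-minimal for $\Psi_{z'}$. Also $\operatorname{dist}(\Psi_{z'},\Psi_z)\to0$ as $z'\to z$.

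Choose $\rho$ small and then $i$ large. Proposition 6 applies to $(T_i-z)/\rho$ and gives the graphs and their $C^{1,\alpha}$ bounds. Convergence in $C^1$ follows from Arzelà–Ascoli and uniqueness of the flat limit.

In the smooth minimizing case, the $u_i$ solve the Euler–Lagrange system. For small $\rho$ and $\varepsilon'$, this system satisfies (LH) uniformly along the graphs. Difference quotients and Schauder estimates give uniform interior bounds on all derivatives. ∎

**Proof of Corollary D.** Let $O\subset U$ be open and meet $\operatorname{spt}T$. Let $\mu_0\ge\gamma$ be the essential infimum of $|\theta|$ on $O$. Choose $z\in O$ at which $T$ has a tangent plane $g[P]$ with $|g|<\frac32\mu_0$. Then (5) holds for $H=\{h:|h|\ge\mu_0\}$ and $\beta=1/3$. Proposition 6, applied to a blow-up at $z$, shows that $z$ is regular. This proves density.

If all nonzero elements satisfy (S), then $\|T\|$-a.e. point is regular in the same way. Lemma 1 and a covering argument show that the singular set is $\mathcal H^m$-null. ∎

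## 5. Proof of Theorem B

Suppose (S) holds and $\Phi$ is elliptic at $(g,P)$. Apply Theorem A with a Hölder exponent larger than $\alpha$. Minimizers converging to $g[P]$ in $\mathbf B_1$ then converge locally in $C^{1,\alpha}$, which gives (R). It remains to prove that both conditions are necessary.

### 5.1 Necessity of (S)

We use White's examples, with a new proof of their minimality. If there are nonzero $a_i\to0$, the minimizers $(g+a_i)[P]$ violate (R).

Otherwise bounded subsets of $G$ are finite. If (S) fails, then $g=a+b$ with $a,b\ne0$ and $|g|=|a|+|b|$. Since $\Phi$ is parametric, the sum of the two inequalities
$$\Phi(g,\pm\xi)\le\Phi(a,\pm\xi)+\Phi(b,\pm\xi)$$
is an equality. So each is an equality.

We claim that $T=a[P]+b[P+v]$ is minimizing for every nonzero $v\perp P$. Suppose a compactly supported cycle lowers its energy by $\delta>0$. For large $R$, add at least $cR^m$ disjoint horizontal translates of that cycle to $T_{B_R}$. Then add the vertical wall of multiplicity $b$ joining $\partial B_R+v$ to $\partial B_R$. The result has the boundary of $g[B_R]$, and its energy is at most
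$$\Phi(g[B_R])-c\delta R^m+CR^{m-1}.$$
This contradicts semiellipticity and proves the claim. Letting $v\to0$ violates (R).

### 5.2 Necessity of ellipticity

Assume (R), and hence (S). For a cycle $Z$ of finite mass, define
$$\mathcal E_\Phi(Z)=\lim_{R\to\infty}\big(\Phi((g[P]+Z)_{B_R})-\Phi(g[B_R])\big),$$
and define $\mathcal E_{\mathbf M}$ likewise. By subadditivity the limits exist. The two functionals are Lipschitz with respect to mass, with constants $\Lambda$ and $1$.

Inequality (2) at $(g,P)$ is equivalent to
$$\mathcal E_\Phi(Z)\ge c\,\mathcal E_{\mathbf M}(Z)\quad\text{for all compactly supported cycles }Z.\tag{13}$$
To get (13) from (2), take a large disk. Conversely, given $S$ and $D$, let $S_t$ be the image of $S$ under $(x,y)\mapsto(x,y+t\operatorname{dist}(x,D)v)$, for a fixed $v\ne0$. For all but countably many $t$, the chain $S_t$ has no mass on $P\setminus D$. Apply (13) to $S_t-g[D]$ for these $t$, and let $t\to0$.

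Suppose now that $\Phi$ is not elliptic at $(g,P)$.

**Step 1: selecting nearly minimal chains.** For each $k$ there is a compactly supported cycle $Z_k^0$ with
$$0\le\mathcal E_\Phi(Z_k^0)<k^{-2}\mathcal E_{\mathbf M}(Z_k^0).$$
Let $\mathcal Z$ be the completion in mass of the compactly supported cycles. Its elements are rectifiable cycles of finite mass with zero projection, and $\mathcal E_\Phi\ge0$ on $\mathcal Z$.

Ekeland's principle [Ek] gives $Z_k\in\mathcal Z$ such that
$$\mathcal E_\Phi(Z_k)\le\mathcal E_\Phi(Z_k^0),\qquad\mathbf M(Z_k-Z_k^0)\le k^{-1}\mathcal E_{\mathbf M}(Z_k^0),$$
and $\mathcal E_\Phi(Z_k)\le\mathcal E_\Phi(Z_k+Z)+k^{-1}\mathbf M(Z)$ for all $Z\in\mathcal Z$. For $k\geq2$ it follows that
$$\mathcal E_{\mathbf M}(Z_k)>0,\qquad\mathcal E_\Phi(Z_k)\le2k^{-2}\mathcal E_{\mathbf M}(Z_k).\tag{14}$$

Put $T_k=g[P]+Z_k$. Let $V$ be a bounded Borel set and $Z$ a compactly supported cycle. Subadditivity and the bound $\mathbf M(Z)\le\mathbf M(T_k\llcorner V)+\mathbf M(T_k\llcorner V+Z)$ give, for large $k$,
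$$\Phi(T_k\llcorner V)\le(1+\delta_k)\Phi(T_k\llcorner V+Z),\qquad\delta_k=\frac{2\Lambda}{k-\Lambda}.\tag{15}$$

Since $\mathbf M(Z_k)<\infty$, Lemma 1 shows that $T_k$ has bounded height. So $T_k$ is a sheet over $\mathbb R^m$. Let $u,p,K,\nu$ be its associated objects. The functions $u$ and $p\mathbf 1_K$ vanish off a set of finite measure, and $\nu(\mathbb R^m)\le C\mathcal E_{\mathbf M}(Z_k)$. Hence $u\in BV(\mathbb R^m)$.

**Step 2: stopping cubes.** Fix a small $\lambda>0$. Below, $c$ and $C$ are independent of $\lambda$ and $k$, and $o(1)$ refers to $k\to\infty$ with $\lambda$ fixed.

Choose a grid of half-open dyadic cubes whose faces are null for $\pi_\#\|T_k\|$. Write $s_Q$ for the side of $Q$, and $3Q$ for its closed concentric triple. The *stopping cubes* are the maximal dyadic cubes with
$$\operatorname{diam}\{y:(x,y)\in\operatorname{spt}T_k,\ x\in3Q\}>\lambda s_Q.\tag{16}$$
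Since the height is bounded, every cube satisfying (16) lies in a stopping cube. Let $\mathcal G$ be the complement of the union of the stopping cubes.

For $(x,y),(x',y')\in\operatorname{spt}T_k$, maximality gives
$$|y'-y|\le\begin{cases}2\lambda|x'-x|&\text{if }x\in\mathcal G,\\ 2\lambda\max\{s_Q,|x'-x|\}&\text{if $x$ lies in the stopping cube }Q.\end{cases}\tag{17}$$
Thus the support over $\mathcal G$ is a $2\lambda$-Lipschitz graph. Hence $\nu(\mathcal G)=0$, and $|p|\le C\lambda$ a.e. on $\mathcal G$.

*Claim.* For large $k$, each stopping cube $Q$ admits an affine function $\ell_Q$, of slope $A_Q$, such that
$$\begin{gathered}c\lambda\le|A_Q|\le C\lambda,\qquad\|u-\ell_Q\|_{L^\infty(Q)}\le o(1)s_Q,\\ \mathbf M((T_k)_Q)\le C|Q|,\qquad\Phi((T_k)_Q)\ge(W(A_Q)-o(1))|Q|,\end{gathered}\tag{18}$$
uniformly in $Q$.

It suffices to verify this along a subsequence of an arbitrary sequence of stopping cubes $Q_k$. Translate a point of $\operatorname{spt}T_k$ over the center of $Q_k$ to the origin, and rescale so that $Q_k$ becomes a unit cube. Call the resulting chain $S_k$. By (17),
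$$\operatorname{spt}S_k\subset\{|y|\le2\lambda\max(1,|x|)\}.$$

Let $\phi(R)=\mathbf M((S_k)_{B_R})$ for $R\ge1$. Choose $s\in(R,2R)$ so that the slice at $|x|=s$ has mass at most $\phi(2R)/R$. In (15), compare $(S_k)_{B_s}$ with $g[B_s]$ plus the vertical homotopy of that slice. This gives
$$\phi(R)\le CR^m+C\lambda\phi(2R).$$
The supremum of $R^{-m}\phi(R)$ over $R\ge1$ is finite, because $\mathbf M(Z_k)<\infty$. For small $\lambda$ we can absorb the last term and obtain $\phi(R)\le CR^m$.

By compactness and Lemma 2, a subsequence of $S_k$ converges to an entire minimizer $S$. It obeys the same height and mass bounds, and $\pi_\#S=g[\mathbb R^m]$. Vertical homotopy gives
$$\mathcal F_{\mathbf B_1}(S/R-g[P])\le C\lambda\quad\text{for all }R\ge1.$$
Take $\lambda$ so small that (R) applies. Then over $B_{R/4}$ the chain $S$ is a multiplicity-$g$ graph whose gradient has $C^{0,\alpha}$ seminorm at most $R^{-\alpha}$. Letting $R\to\infty$ shows that $S=g[\operatorname{graph}\ell]$ with $\ell$ affine.

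The height bound gives $|D\ell|\le C\lambda$. Convergence of supports and (16) give $|D\ell|\ge c\lambda$. Convergence of supports and Lemma 4 give the $L^\infty$ estimate. Lemma 2(b) gives the energy bound. This proves the claim.

**Step 3: replacing the chain by affine pieces.** Let $V_k=\sum_Q|Q|$, summed over stopping cubes. By (18), for large $k$ we have $u\ne0$ on at least half of each $Q$. So $V_k<\infty$.

Define $(\bar u,\bar p)=(u,p)$ on $\mathcal G$, and $(\bar u,\bar p)=(\ell_Q,A_Q)$ on each stopping cube $Q$. Put $X_k=\int|\bar p|^2$. Then $|\bar p|\le C\lambda\le1$, and (18) gives
$$V_k\le C\lambda^{-2}X_k,\qquad0<\mathcal E_{\mathbf M}(Z_k)\le C\int_{\mathcal G}|p|^2+CV_k\le C\lambda^{-2}X_k.\tag{19}$$

The derivative of $(u-\ell_Q)\mathbf 1_Q$ is $(Du-A_Q\mathcal L^m)\llcorner Q$ plus a measure on $\partial Q$. By (18), that boundary measure has mass $o(1)|Q|$. So the series in $\bar u=u-\sum_Q(u-\ell_Q)\mathbf 1_Q$ converges in $BV$, and
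$$D\bar u=\bar p\,\mathcal L^m+\sigma,\qquad|\sigma|(\mathbb R^m)=o(1)V_k=o(X_k).\tag{20}$$
In particular, $\int\bar p=-\sigma(\mathbb R^m)=o(X_k)$.

**Step 4: coercivity.** Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^m;\mathbb R^{n\times m})$ onto the orthogonal complement of the gradients. It is a Fourier multiplier with a symbol that is smooth off the origin and homogeneous of degree zero. So it is bounded on $L^4$ and of weak type $(1,1)$ [St].

Mollify (20), apply $\Pi$, and pass to the limit. This gives $|\{|\Pi\bar p|>t\}|\le C|\sigma|(\mathbb R^m)/t$ for all $t>0$. Also $\|\Pi\bar p\|_4^4\le C\|\bar p\|_4^4\le CX_k$. Splitting at height $L$, we find
$$\|\Pi\bar p\|_2^2\le CL\,|\sigma|(\mathbb R^m)+CL^{-2}X_k\quad\text{for every }L>0.$$
Hence $\|\Pi\bar p\|_2^2=o(X_k)$. Plancherel's theorem and (LH), applied to $\bar p-\Pi\bar p$, now give
$$\int D^2W(0)[\bar p,\bar p]\ge(c_0-o(1))X_k.$$

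Take $\lambda$ small enough that the second-order Taylor remainder of $W$ at $0$ is at most $\frac{c_0}4|q|^2$ in absolute value for $|q|\le C\lambda$. By (18)–(20),
$$\mathcal E_\Phi(Z_k)\ge\int\big(W(\bar p)-W(0)\big)-o(1)V_k\ge\Big(\frac{c_0}4-o(1)\Big)X_k\ge c\lambda^2\mathcal E_{\mathbf M}(Z_k)$$
for large $k$. This contradicts (14) and proves Theorem B. ∎

## 6. Proof of Theorem C

**Proof of (a).** When $m=1$ or $n=1$, all $m$-vectors and $m$-covectors are simple, and all $n\times m$ matrices have rank at most one. So (LH) at every plane implies that the one-homogeneous extension of $F-c|\cdot|$ is a norm for small $c>0$.

Let $\chi$ be a supporting linear functional of this norm at the orientation of $P$. Then $\chi=L^*(dx_1\wedge\dots\wedge dx_m)$ for a linear map $L:\mathbb R^d\to\mathbb R^m$. If $\partial S=\partial(h[D])$, then $L_\#S=L_\#(h[D])$ by constancy. Therefore
$$(\Phi-c\mathbf M)(S)\ge\int|\chi(\tau)|\,d\|S\|\ge\mathbf M(L_\#S)=(\Phi-c\mathbf M)(h[D]).$$
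This is (2). ∎

For (b) we need to know that ellipticity is an open condition.

**Lemma 7.** *Suppose (S) holds and $\Phi_0$ is $g$-regular and elliptic at $(g,P)$. If $\operatorname{dist}(\Phi,\Phi_0)$ is small enough, then $\Phi$ is elliptic at $(g,P)$.*

*Proof.* Let $Z$ be a compactly supported cycle, and apply Section 3 to $g[P]+Z$. The function $u$ has compact support, so (6) gives $|\int_Kp|\le C\nu(\mathbb R^m)$. Put $\eta=\operatorname{dist}(\Phi,\Phi_0)$. Taylor's formula for $W-W_0$ and Lemma 3 give
$$|\mathcal E_\Phi(Z)-\mathcal E_{\Phi_0}(Z)|\le C\eta\Big(\Big|\int_Kp\Big|+\int_K|p|^2+\nu(\mathbb R^m)\Big)\le C\eta\,\mathcal E_{\mathbf M}(Z).$$
Now use (13). ∎

**Proof of (b).** Write $\mathbb R^d=\mathbb C^2\times\mathbb R^{m-2}\times\mathbb R^{n-2}$. Let $\omega$ be the wedge product of the standard symplectic form $\omega_0$ on $\mathbb C^2$ with the volume form of $\mathbb R^{m-2}$. For $t\ge0$, put
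$$F_t(\xi)=\big(|\xi|^2+t\,\omega(\xi)^2\big)^{1/2}.$$
This is a Euclidean norm on $\bigwedge_m\mathbb R^d$. It is therefore classically elliptic [Fe, 5.1.2] and satisfies (LH) at every plane. Condition (S) holds for $1\in\mathbb Z_2$, since the infimum is over the empty set.

Let $\mathcal T$ be the set of $t\geq0$ for which $F_t$ is semielliptic over $\mathbb Z_2$. It is closed and contains $0$. We show that it is bounded, using a familiar Lagrangian Möbius band:
$$f(s,\varphi)=\big(\cos s\;e^{i\varphi},\ 2^{-1/2}\sin s\;e^{2i\varphi}\big),\qquad0\le s\le\tfrac\pi2,\quad\varphi\in\mathbb R/2\pi\mathbb Z.$$
We have
$$f^*\omega_0=(-\cos s\sin s+\sin s\cos s)\,ds\wedge d\varphi=0.$$
The end $s=\pi/2$ covers a circle twice. So the associated mod 2 chain $S$ has the same boundary as the unit disk $D\subset\mathbb C\times\{0\}$.

Choose a compactly supported 3-chain $Y$ in $\mathbb C^2$ with $\partial Y=S-[D]$, and let $I=[0,1]^{m-2}$. Adding the cycle $\partial(Y\times I)$ to the plane containing $D\times I$ replaces $D\times I$ by $S\times I+Y\times\partial I$. The form $\omega$ vanishes on both new pieces. So the change in $F_t$-energy is at most $C-|D|\sqrt{1+t}$, which is negative for large $t$. Thus $\mathcal T$ is bounded.

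Let $t_*=\max\mathcal T$. Suppose (R) held for $F_{t_*}$ at every plane. By Theorem B, $F_{t_*}$ would be elliptic over $\mathbb Z_2$ at every plane. Apply Lemma 7 to the integrands obtained from $F_t$, for $t$ near $t_*$, by rotations near the identity. By compactness of the Grassmannian, $F_t$ would be elliptic over $\mathbb Z_2$ for some $t>t_*$. This contradicts maximality. Hence (R) fails for $F=F_{t_*}$ at some plane $P$. ∎
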